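\documentclass[]{elsarticle}

\makeatletter
\def\ps@pprintTitle{%
  \let\@oddhead\@empty
  \let\@evenhead\@empty
  \def\@oddfoot{\reset@font\hfil\thepage\hfil}
  \let\@evenfoot\@oddfoot
}
\makeatother
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newproof{proof}{Proof}

\begin{document}

\title{Internal Partitions of 6-Regular Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A splitting of the vertices of a graph into two non-empty parts is an {\em internal partition} if no vertex has a majority of its neighbors in the opposite part. Ban and Linial used minimum bisections to show that such a partition exists in all $6$-regular graphs of order $n \ge 14$. We give a short, self-contained proof that covers the sharp range $n \ge 12$. It counts edges around one smallest dense subgraph, and needs neither bisections nor a division into cases.
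\end{abstract}

\maketitle

\section{Introduction}

A maximum cut of a graph separates each vertex from at least half of its neighbors. In an {\em internal partition} we ask for the reverse: there are two non-empty parts, and each vertex is kept together with at least half of its neighbors. This is not always possible, as complete graphs show. It is conjectured, however, that for each $d$ there are only finitely many $d$-regular exceptions, see DeVos~\cite{DeVos}. The case $d=6$ is a theorem of Ban and Linial~\cite{BL2013,BL2016}, and the purpose of this note is to simplify its proof.

Internal partitions also go by the names {\em friendly} and {\em satisfactory}, the latter due to Gerber and Kobler~\cite{Gerber}. For variants and algorithmic questions we refer to Bazgan, Tuza and Vanderpooten~\cite{Bazgan2010}.

Confirming a conjecture of Thomassen~\cite{Thomassen}, Stiebitz~\cite{Stiebitz} proved that a graph of minimum degree at least $s+t+1$ splits into two induced subgraphs of minimum degrees at least $s$ and $t$. Kaneko~\cite{Kaneko} lowered the requirement to $s+t$ in the absence of triangles. For $6$-regular graphs we need $s=t=3$, with degree $s+t$ and with triangles allowed.

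The conjecture was verified for $d=3,4$ by Shafique and Dutton~\cite{Shafique}. For $d=6$, the preprint~\cite{BL2013} treats graphs of order $n\ge14$ and leaves $n=13$ open. The journal version~\cite{BL2016}, as quoted in~\cite{BNP,LinZeng}, reaches the sharp bound $n\ge12$. (Our comparisons are with the proof in the preprint.) Recently Lin and Zeng~\cite{LinZeng} settled $d=5,8$. Both~\cite{BL2013} and~\cite{LinZeng} start from a near-bisection with the smallest cut. Ban and Linial prove a structural lemma on such cuts, and then estimate the cut from above and from below. This disposes of even $n$. For odd $n$ the two estimates may coincide, and they go on to analyze the case of equality.

We start instead from the least $k\ge2$ for which some $k$ vertices span at least $2k-2$ edges. If there is no internal partition, one edge count gives $n\le 2k-1$ and another gives $k\le6$. Cuts, the structural lemma and the parity of $n$ play no role, and the orders $12$ and $13$ need no extra work.

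What is new here is this choice of extremal object and the resulting bound $k\le 6$, which does not depend on $n$. Several ingredients are borrowed. The threshold $2k-2$, which forces a subgraph of minimum degree at least $3$, appears in Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}, and was applied to internal partitions by B\"arnkopf, Nagy and Paulovics~\cite{BNP}. Starting from a minimal set with prescribed inner degrees is familiar from~\cite{Stiebitz}. From~\cite{BL2013} we keep two devices: absorbing vertices one at a time, with a gain at the last two steps, and trading the first two absorbed vertices for the ends of an edge.

\section{Terminology}

Throughout, $G=(V,E)$ is a finite simple graph of order $n$. Subgraphs need not be induced, and $V(F)$ is the vertex set of a subgraph $F$. Unless a subgraph is specified, ``neighbor'' refers to adjacency in $G$.

Following~\cite{BL2013}, we say that a non-empty set $S\subseteq V$ is {\em $3$-cohesive} when each of its vertices has at least three neighbors in $S$. An internal partition of a $6$-regular graph is thus a partition of $V$ into two $3$-cohesive sets.

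A graph is {\em dense} if it has $m\ge2$ vertices and at least $2m-2$ edges. Since graphs are simple, this forces $m\ge4$.

\section{The 6-Regular Case}

\begin{lemma}
\label{smallest}
Let $F$ be a dense subgraph of $G$ whose order $k$ is as small as possible. Then:
\begin{enumerate}
\item[(a)] $F$ has minimum degree at least $3$.
\item[(b)] Every $k$-vertex subgraph of $G$ has at most $2k-2$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
A subgraph on $k-1$ vertices is not dense, so it has at most $2k-5$ edges. Hence deleting a vertex of $F$ removes at least three edges, which is (a). If (b) fails, some $k$-vertex subgraph has exactly $2k-1$ edges. It has a vertex of degree at most $3$, and deleting this vertex leaves at least $2k-4$ edges, a contradiction.
\qed
\end{proof}

\begin{theorem}
\label{main}
If $G$ is $6$-regular and $n\ge12$, then $G$ has an internal partition.
\end{theorem}

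\begin{proof}
Let $G$ be $6$-regular with no internal partition. We show that $n\le11$. The complement of a $3$-cohesive set $S\ne V$ is not $3$-cohesive, so one of its vertices has at most two neighbors outside $S$. In other words:
\begin{equation}
\label{grow}
\begin{gathered}
\text{if $S\ne V$ is $3$-cohesive, then some vertex outside $S$}\\
\text{has at least four neighbors in $S$.}
\end{gathered}
\end{equation}
Adding this vertex to $S$ gives another $3$-cohesive set.

Deleting two vertices from $G$ leaves a graph of minimum degree at least $4$, which is dense. So $G$ has a dense subgraph $F$ of least order $k$, and $k\le n-2$. By Lemma~\ref{smallest}, $V(F)$ is $3$-cohesive and $F$ has exactly $2k-2$ edges. Using \eqref{grow} repeatedly, list the remaining vertices as $v_1,\ldots,v_{n-k}$ so that each $v_i$ has at least four neighbors in $V(F)\cup\{v_1,\ldots,v_{i-1}\}$. The last two vertices, having degree $6$, have at least five and six such neighbors respectively. Hence
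\begin{equation}
\label{count}
|E|\ \ge\ (2k-2)+4(n-k)+3\ =\ 4n-2k+1 .
\end{equation}
As $|E|=3n$, this says that $n\le2k-1$. It remains to prove that $k\le6$.

Form $H$ by adding to $F$ the vertex $v_1$ and exactly four of its edges to $V(F)$. Then $H$ has $k+1$ vertices and $2k+2$ edges, so its average degree is $4$. By Lemma~\ref{smallest}(b), deleting any vertex of $H$ removes at least four edges. Thus $H$ is $4$-regular.

For every edge $xy$ of $H$, the graph $H-x-y$ therefore has $k-1$ vertices and $2k-5$ edges. By Lemma~\ref{smallest}(b) again,
\begin{equation}
\label{stuck}
\text{no vertex outside $H-x-y$ has four or more neighbors in it.}
\end{equation}
Fix a set $T\subseteq V(H)$ of four neighbors of $v_2$. We draw two conclusions from \eqref{stuck}.
\begin{itemize}
\item Every edge $xy$ of $H$ meets $T$. Otherwise $v_2$ violates \eqref{stuck}.
\item Every edge $xy$ of $H$ lies in a triangle of $H$. Otherwise $H-x-y$ has minimum degree at least $3$, and \eqref{grow} supplies a vertex that violates \eqref{stuck}.
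\end{itemize}
So $H$ contains a triangle. Since $T$ meets all three of its edges, one of them has both ends in $T$. The degrees in $H$ of the vertices of $T$ sum to $16$, and this sum counts every edge of $H$, at least one of them twice. Hence $2k+2\le15$, which gives $k\le6$ and $n\le11$.
\qed
\end{proof}

\begin{remark}
The proof leaves the possibilities $k=4,5,6$, with $n\le7,9,11$ respectively. These bounds are attained by the three graphs without an internal partition listed in~\cite{BL2013}, namely $K_7$, $K_{3,3,3}$ and $Q_3$. In particular, $12$ cannot be replaced by $11$.

For completeness we check the last example. In $Q_3$, six vertices $X$ induce a perfect matching and are completely joined to an independent set $Y$ of five vertices. Each part of an internal partition would contain a vertex of $X$, hence a vertex of $Y$, hence at least three vertices of $X$. So $X$ is split into two triples, and some matching edge joins the two parts. Each of its ends needs three vertices of $Y$ in its own part, whereas $|Y|=5$.
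\end{remark}

\section{Graphs of Minimum Degree 6}

The same argument gives a statement about graphs that need not be regular.

\begin{proposition}
\label{mindeg}
Let $G$ have minimum degree at least $6$. If $V$ has no partition into two $3$-cohesive sets, then $G$ has a dense subgraph on at most six vertices, and $|E|\ge4n-11$.
\end{proposition}

\begin{proof}
In the proof of Theorem~\ref{main}, we derived \eqref{grow}, \eqref{count} and $k\le6$ using only that there is no such partition and that all degrees are at least $6$. Substituting $k\le6$ in \eqref{count} gives $|E|\ge4n-11$.
\qed
\end{proof}

By Mantel's theorem, a triangle-free graph on $4$, $5$ or $6$ vertices has at most $4$, $6$ or $9$ edges respectively, and so is not dense. Proposition~\ref{mindeg} therefore contains the case $s=t=3$ of Kaneko's theorem as well as Theorem~\ref{main}.

\end{document}
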